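# Key Superposition Is Within a Factor of Two of Optimal for All Cache Sizes

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies the memory-load tradeoff of cache-aided content Secure and demand Private Linear Function Retrieval (SP-LFR) with $N$ files, $K$ users and memory size $M$. Yan and Tuninetti showed that their key superposition scheme is within a factor of at most 8 of optimal, except when $K>N$ and $1\le M<2$. We prove that the factor is less than 2 for all $N$, $K$ and $M$. The scheme is exactly optimal on the first segment and the last two segments of its tradeoff curve, which determines the tradeoff for up to three users. These converses use only content security and single-file demands, so they also close the small-memory gap left by Sengupta, Tandon and Clancy for secure delivery. We then consider linear schemes with arbitrary coded placement. Key superposition is exactly optimal among those that store the minimum amount of key, and asymptotically optimal among all of them as either $N$ or $K$ grows. Exact optimality among all schemes, at all memory sizes, remains open.

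## I. Introduction

In coded caching, a server fills the users' caches before the demands are known and later serves all users with one broadcast. The scheme of Maddah-Ali and Niesen (MAN) [1] is the benchmark. With redundant transmissions removed, it is within a factor of $2.00884$ of optimal, and this becomes $2$ when the number of files is large [2].

**Content security** against a wiretapper was introduced in [3]. The scheme of [3] was shown to be within a factor of 17 of optimal for $M\ge\max\{1,\,1+\frac{(K-N)(N-1)}{KN}\}$, and no constant gap was obtained for smaller $M$. Under uncoded placement and $K\le N$, the exact tradeoff was found in [4]. Yan and Tuninetti [5] achieved the tradeoff of [3] while also providing demand privacy and linear function retrieval. Their gap is at most $6.02652$ for $N\ge K$, and less than 8 for $N<K$ and $M\ge2$. They also proved Pareto-optimality among schemes built from Placement Delivery Arrays (PDAs). They left the small-memory regime with $K>N$ open.

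**File privacy** [6] is a different requirement, under which a user may learn nothing about the files it did not request. For that model, Fang, Liu and Kang determined the endpoints of the tradeoff [7] and the three-user tradeoff [8]. With demand privacy added, they obtained a factor of $9/2$ for all parameters [9]. The converse in [9] compares groups of up to $N-1$ users under alternative demands, as ours does. It relies on file privacy, which is not available here.

**Linear schemes** without security were studied through rank inequalities for $N=K=3$ in [10], [11].

### A. Paper Contributions

1. We prove a converse, valid for all schemes, that is tight for $1\le M\le1+\frac{N-1}{K}$. It gives a gap of less than 2 for all parameters, including the regime left open in [3] and [5].
2. We adapt a converse of [2] to prove exact optimality for large caches.
3. We extend the optimality result of [5] from PDA-based schemes to all linear schemes with minimal keys, on the whole memory range. Without the key assumption, we prove asymptotic optimality among linear schemes as $N\to\infty$ or $K\to\infty$. The result for $N\to\infty$ also holds for ordinary coded caching.

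### B. Paper Organization

Section II gives the model and Section III a toy example. Section IV states the results, which are proved in Sections V–VIII. Section IX gives a numerical comparison and Section X concludes. The Appendix proves four lemmas.

### C. Notations

We write $[n]=\{1,\dots,n\}$, $[m:n]=\{m,\dots,n\}$ and $Z_{\mathcal S}=(Z_k)_{k\in\mathcal S}$. Entropies are taken to base $q$ and divided by the file length $B$, so a file has entropy 1. Throughout, $N,K\ge2$, $M\in[1,N]$ and
$$\mu=\frac{M-1}{N-1}.$$

## II. System Model

We use the model of [5]. The library $W=W_{[N]}$ consists of independent files, each uniform on $\mathbb F_q^B$.

*Placement Phase.* The server draws private randomness $P$. User $k$ stores a function $Z_k$ of $(P,W)$ consisting of at most $MB$ symbols.

*Delivery Phase.* User $k$ demands $\sum_jd_{k,j}W_j$, where $\mathbf d_k\in\mathbb F_q^N$. The demands, the files and $P$ are mutually independent, and every demand has positive probability. The server sends a function $X$ of $(P,W,\mathbf d_{[K]})$ consisting of at most $RB$ symbols. An SP-LFR scheme satisfies, for all $k$ and all nonempty $\mathcal S\subseteq[K]$,
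$$
\begin{aligned}
&\text{[Correctness]} && H\big(\textstyle\sum_jd_{k,j}W_j\,\big|\,X,\mathbf d_k,Z_k\big)=0,\\
&\text{[Security]} && I(W;X)=0,\\
&\text{[Privacy]} && I(\mathbf d_{[K]\setminus\mathcal S};X,\mathbf d_{\mathcal S},Z_{\mathcal S}\mid W)=0.
\end{aligned}
$$

*Objective.* We seek the optimal load $R^*(M)$ as $B\to\infty$. All lower bounds below hold for every $B$ and $q$.

**Remark 1 (What the converses use).** Privacy with $\mathcal S=[2:K]$ and with $\mathcal S=\{1\}$ gives $I(\mathbf d_{[K]};X\mid W)=0$. With security this gives $I(W,\mathbf d_{[K]};X)=0$, as noted in [5]. For $\mathbf f\in[N]^K$, let $X_{\mathbf f}$ be the signal when each user $k$ requests the single file $W_{f_k}$. All these signals are functions of the same $(P,W)$, and
$$H(W_{f_k}\mid X_{\mathbf f},Z_k)=0,\tag{1}$$
$$I(W;X_{\mathbf f})=0.\tag{2}$$
We use nothing else. Hence every result also holds for the secure delivery problem of [3].

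By (1) and (2), $H(Z_k\mid X_{\mathbf f})=1+H(Z_k\mid X_{\mathbf f},W_{f_k})$. Therefore (compare [9, Lemma 2])
$$H(Z_k\mid X_{\mathbf f},W_{f_k})\le M-1.\tag{3}$$
We write $X_{\mathbf 1}$ for the signal when all users request $W_1$.

## III. The MAN Tradeoff and a Toy Example

### A. The MAN Tradeoff

By [5, Corollary 1], key superposition achieves the lower convex envelope $R_{\rm MAN}(M)$ of the points $\big(1+\frac{t(N-1)}K,\frac{K-t}{t+1}\big)$, $t\in[0:K]$. For $n\in[K]$, define
$$\ell_n(x)=\frac{nK-\binom n2-\binom{K+1}2x}{\binom{n+1}2}=\frac{(K+1)(2n-Kx)}{n(n+1)}-1,\tag{4}$$
and let $\ell(x)=\max_n\ell_n(x)$. The line $\ell_n$ passes through the corner points $t=n-1$ and $t=n$. Thus $R_{\rm MAN}(M)=\ell(\mu)$, and $\ell(\mu)=\ell_n(\mu)$ when $n-1\le K\mu\le n$.

### B. A Toy Example with Two Files

Let $N=2$, and let $X$ be the signal when user $u$ requests $W_2$ and all others request $W_1$. By (1)–(3),
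$$H(Z_u\mid Z_{[u-1]},W_1)\ge H(W_2\mid Z_{[u-1]},W_1,X)\ge1-(u-1)(M-1).$$
On the other hand, conditioning on $X_{\mathbf 1}$ gives $H(Z_{[K]}\mid W_1)\le R+K(M-1)$. Summing the first bound over $u$ yields
$$R\ge K-\tbinom{K+1}2(M-1)=\ell_1(\mu).$$
In particular, $M=1$ forces load $K$ although there are only two files. For general $N$, the task is to replace $M-1$ by $\frac{M-1}{N-1}$. We do so by sliding a window of $N-1$ distinct requests across the users.

## IV. Main Results

### A. Lower Bounds for All Schemes

**Theorem 1.** For every $s\in[K]$,
$$R^*(M)\ge s-\binom{s+1}2\frac{M-1}{N-1}.\tag{5}$$

Without security, the analogous bound with $M/N$ in place of $\mu$ is proved in [2] for $N\ge K(K+1)/2$. It cannot hold for all $N$ in that setting, because the load never exceeds $N$.

**Theorem 2.** Let $n\in[K-1]$ and $w=K-n$. Suppose that $N-1=\alpha w+\beta$ for integers $\alpha\ge1$ and $\beta\ge0$ with $2\beta\le\alpha(n+1-w)$. Then $R^*(M)\ge\ell_n(\mu)$.

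**Corollary 1.** We have $R^*(M)=R_{\rm MAN}(M)$ in each of the following cases:

1. $K\mu\le1$;
2. $K\mu\ge K-2$;
3. $\mu\ge\frac12$ and $N\ge K^2/2$.

In particular, equality holds for all $N$ and $M$ when $K\le3$.

*Proof.* Theorem 1 with $s=K$ and $s=1$ gives $\ell_1$ and $\ell_K$. Theorem 2 with $w=1$ and $\beta=0$ gives $\ell_{K-1}$. This proves the first two cases.

In the third case, let $n=\lceil K\mu\rceil$; we may assume $n<K$. Then $w\le K/2\le n$ and $N-1\ge w(2w-1)$. Dividing $N-1$ by $w$ gives $\alpha\ge2w-1>2\beta$, so Theorem 2 applies. ∎

### B. Gap Result

**Theorem 3.** For all $N,K\ge2$ and $M\in[1,N)$,
$$1\le\frac{R_{\rm MAN}(M)}{R^*(M)}<2.$$

### C. Optimality Among Linear Schemes

**Definition 1 (Linear scheme).** A scheme is *linear* if $P=(\Theta,V)$, where $\Theta$ is finite-valued and $V$ is an independent uniform vector over $\mathbb F_q$, and the following holds. For each value of $\Theta$, all $Z_k$ and $X_{\mathbf f}$ are affine functions of $(W,V)$, and (2) holds given that value.

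A linear scheme has *minimal keys* if
$$H(Z_k\mid W,\Theta)=H(W_j\mid Z_k,\Theta)\quad\text{for all }k,j.$$

The left side is never smaller than the right side (Section VIII-B). So the condition says that each user stores no more key than a one-time pad for its missing content requires. The placement may be coded arbitrarily within and across files.

The scheme of [5] built from a $(K,F,Z,S)$ PDA is linear with minimal keys. There, $\Theta$ consists of the privacy vectors, and both sides equal $1-Z/F$. Memory sharing preserves both properties.

**Theorem 4.** Let a linear scheme have memory size $M$ and load $R$.

1. If it has minimal keys, then $R\ge R_{\rm MAN}(M)$.
2. If $N\ge K$, then $R\ge\ell\big(\frac M{N-K+1}\big)$. This holds even without (2).
3. If $K\ge N$ and $h=\lfloor\log_NK\rfloor$, then $R\ge\big(\mu+4\sqrt{NM/h}\big)^{-1}-1$.

**Corollary 2.** The optimal load of linear SP-LFR schemes tends to $\ell(\mu)$ as $N\to\infty$ with $K$ and $\mu$ fixed. It tends to $\frac{N-M}{M-1}$ as $K\to\infty$ with $N$ and $M>1$ fixed. Key superposition attains both limits.

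*Proof.* In the first limit, $\frac M{N-K+1}\to\mu$. In the second, $h\to\infty$ and $R_{\rm MAN}(M)\to\frac1\mu-1=\frac{N-M}{M-1}$. ∎

**Remark 2 (Caching without security).** By part 2 of Theorem 4, no linear scheme improves on the MAN scheme as $N\to\infty$ with $M/N$ fixed, for any $K$. For arbitrary schemes, [2] proves this for $K\le5$ and obtains a factor of 2 in general.

**Remark 3 (What remains open).** The natural conjecture is that $R^*=R_{\rm MAN}$ everywhere. We have not proved it. A counterexample would need $K\ge4$ and $1<K\mu<K-2$, and it would have to be nonlinear or use non-minimal keys.

## V. Lower Bound for Small Caches (Proof of Theorem 1)

For an integer $a$, let $X^{(a)}$ be the signal for the following demand. User $k$ requests $W_{k-a+1}$ if $1\le k-a\le N-1$, and requests $W_1$ otherwise. For $u\in[0:s]$ and $m\in[N]$, define
$$A(u,m)=H(Z_{[u]},W_{[m]}),\qquad D(u,m)=H\big(Z_{[u]},W_{[m]}\,\big|\,X^{(u-m+1)}\big).$$
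The difference $T(u,m)=A(u,m)-D(u,m)$ is a mutual information with one signal, so $0\le T(u,m)\le R$.

Fix $u\in[s]$ and $m\in[N-1]$. Both $D(u-1,m)$ and $D(u,m+1)$ are conditioned on $X^{(u-m)}$, and under this signal user $u$ decodes $W_{m+1}$. Hence
$$
\begin{aligned}
A(u,m)-A(u-1,m)&\ge H\big(Z_u\mid Z_{[u-1]},W_{[m]},X^{(u-m)}\big)\\
&=H\big(Z_u,W_{m+1}\mid Z_{[u-1]},W_{[m]},X^{(u-m)}\big)\\
&=D(u,m+1)-D(u-1,m).
\end{aligned}
$$
Equivalently,
$$T(u,m)-T(u-1,m)\ge D(u,m+1)-D(u,m).\tag{6}$$

Sum (6) over $u\in[s]$ and $m\in[N-1]$. The left side telescopes in $u$ and the right side in $m$, which gives
$$(N-1)R\ge\sum_{u=1}^s\big(D(u,N)-D(u,1)\big).$$
By (2), $D(u,N)\ge N$. Under $X^{(u)}$, users $1,\dots,u$ all request $W_1$, so (3) gives $D(u,1)\le1+u(M-1)$. Therefore
$$(N-1)R\ge s(N-1)-\tbinom{s+1}2(M-1),$$
which is (5). ∎

## VI. Lower Bound for Large Caches (Proof of Theorem 2)

The argument follows [2, Theorem 4]. The new step is to condition on $(X_{\mathbf 1},W_1)$, which leaves $N-1$ independent files and caches of size at most $M-1$.

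### A. Preliminary Bounds

Let $\iota_{k,j}=I(Z_k;W_j)$, and let $\iota$ be the average over all $k$ and $j$. For $\mathcal A\subseteq[2:N]$, condition (2) and the independence of the files give
$$I(Z_k;W_{\mathcal A}\mid X_{\mathbf 1},W_1)=I(Z_k,X_{\mathbf 1},W_1;W_{\mathcal A})\ge\sum_{j\in\mathcal A}\iota_{k,j}.$$
Combining this with (3),
$$H(Z_k\mid X_{\mathbf 1},W_1,W_{\mathcal A})\le M-1-\sum_{j\in\mathcal A}\iota_{k,j}.\tag{7}$$
Taking $\mathcal A=[2:N]$ and averaging over all labelings of users and files shows that $\iota\le\mu$.

If $f_k=1$, then (1) gives
$$H(X_{\mathbf f}\mid Z_k,W_1)=H(X_{\mathbf f}\mid Z_k)-H(W_1\mid Z_k)\le R-1+\iota_{k,1}.\tag{8}$$

### B. Proof of Theorem 2

Split $W_2,\dots,W_N$ into a group $\mathcal W_0$ of $\beta$ files and groups $\mathcal W_1,\dots,\mathcal W_w$ of $\alpha$ files each. Let $C=(X_{\mathbf 1},W_1,\mathcal W_0)$. By (2), $H(\mathcal W_{[w]}\mid C)=\alpha w$.

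For $i\in[n]$, let $S_i$ be a tuple of $\alpha$ signals. In the $j$-th of them, user $i+v$ requests the $j$-th file of $\mathcal W_v$ for each $v\in[w]$, and all other users request $W_1$. Put $\mathbf S_i=(S_i,\dots,S_n)$, with $\mathbf S_{n+1}$ empty, and
$$G(i,v)=H(Z_{i+v}\mid C,\mathbf S_i,\mathcal W_{[v]}).$$
User $i+v$ decodes $\mathcal W_v$ from $S_i$. So for $i\in[n]$ and $v\in[w]$,
$$G(i+1,v-1)\ge H(Z_{i+v}\mid C,\mathbf S_i,\mathcal W_{[v-1]})=H(\mathcal W_v\mid C,\mathbf S_i,\mathcal W_{[v-1]})+G(i,v).$$
Sum over $i$ and $v$, cancel the common terms, and use $G\ge0$. This gives
$$\sum_{i=1}^nG(i,0)+\sum_{v=0}^{w-1}G(n+1,v)\ge\sum_{i=1}^nH(\mathcal W_{[w]}\mid C,\mathbf S_i)\ge n\alpha w-\sum_{i=1}^nH(\mathbf S_i\mid C).$$

User $i$ requests $W_1$ in every signal of $\mathbf S_i$. By (8),
$$G(i,0)+H(\mathbf S_i\mid C)=H(Z_i,\mathbf S_i\mid C)\le H(Z_i\mid C)+(n-i+1)\alpha(R-1+\iota_{i,1}).$$
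Bound $H(Z_i\mid C)$ and $G(n+1,v)$ by (7), and average over all labelings of users and files. We obtain
$$K(M-1-\beta\iota)-\tbinom w2\alpha\iota+\tbinom{n+1}2\alpha(R-1+\iota)\ge n\alpha w.$$
The coefficient of $\iota$ is $\frac K2\big(\alpha(n+1-w)-2\beta\big)\ge0$, so we may replace $\iota$ by $\mu$. Since $M-1-\beta\mu=\alpha w\mu$, dividing by $\alpha$ gives
$$\tbinom{n+1}2(R-1+\mu)\ge nw-\big(Kw-\tbinom w2\big)\mu.$$
Finally, $\binom{n+1}2+nw=nK-\binom n2$ and $\binom{n+1}2+Kw-\binom w2=\binom{K+1}2$. Hence $R\ge\ell_n(\mu)$. ∎

## VII. Gap Result (Proof of Theorem 3)

If $K\mu\le1$, the ratio equals 1 by Corollary 1. Otherwise we choose $s$ as in [2], namely $s=\lfloor1/\mu\rfloor\in[K]$. By Theorem 1,
$$2\mu R^*(M)-(1-\mu)\ge(1-s\mu)\big((s+1)\mu-1\big)\ge0.$$
So $R^*(M)\ge\frac{1-\mu}{2\mu}$.

Let $x=K\mu$ and $n=\lceil x\rceil$. By (4), together with $x(2n-x)\le n^2$ and $n\le K$,
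$$R_{\rm MAN}(M)+1\le\frac{(K+1)n}{(n+1)x}\le\frac Kx=\frac1\mu.$$
Both inequalities are tight only if $x=n=K$, that is, $M=N$. Hence $R_{\rm MAN}(M)<\frac{1-\mu}\mu\le2R^*(M)$. ∎

## VIII. Linear Schemes (Proof of Theorem 4)

Fix a value of $\Theta$, and let $E$ be the space of linear forms in $(W,V)$. We identify each file, cache and signal with the subspace of $E$ spanned by the linear parts of its symbols. Then $H(U)=\dim U/B$ and $H(U\mid C)=H(U+C)-H(C)$. Conditions (1) and (2) become
$$W_{f_k}\subseteq X_{\mathbf f}+Z_k,\qquad X_{\mathbf f}\cap W=0.$$

### A. Preliminary Lemmas

For a tuple of subspaces $\mathbf Y=(Y_1,\dots,Y_u)$, subspaces $C$ and $D$, and $\lambda\ge0$, define
$$\rho_\lambda(\mathbf Y\mid C)=\min_{U\supseteq C}\Big[\lambda H(U\mid C)+\sum_{k=1}^uH(Y_k\mid U)\Big],$$
$$\delta_\lambda(D;\mathbf Y\mid C)=\rho_\lambda(Y_1,\dots,Y_{u-1},Y_u+D\mid C)-\rho_\lambda(\mathbf Y\mid C).$$
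We omit $C$ when $C=0$. Appending a zero subspace to $\mathbf Y$ does not change $\rho_\lambda$.

The function $\rho_\lambda$ is a subspace version of the Gray–Wyner cost [12] and of the matroid union formula [13]. Its minimizers form a filtration of Harder–Narasimhan type [14]. The facts we need are stated here and proved in the Appendix.

**Lemma 1.**

(a) $\rho_\lambda(\mathbf Y\mid C)\le\sum_kH(Y_k\mid C)$, and $\rho_\lambda(\mathbf Y\mid C)\le\rho_\lambda(\mathbf Y\mid C+D)+\lambda H(D\mid C)$.

(b) $\delta_\lambda(D;\mathbf Y\mid C)$ does not increase when $C$ or any $Y_k$ is enlarged.

(c) The minimum defining $\rho_\lambda$ may be restricted to $U\subseteq C+\sum_kY_k$. Hence $\rho_\lambda(\mathbf Y\mid C)$ depends only on the images of the $Y_k$ in $E/C$, up to an isomorphism of their span.

**Lemma 2.** Let $\mathcal C\subsetneq[N]$, $C=\sum_{j\in\mathcal C}W_j$ and $N'=N-|\mathcal C|$. Let $Y_1,\dots,Y_K\subseteq W$ satisfy $H(Y_k\mid C)\le M'$. Then for every $n\in[K]$,
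$$\frac1{N'}\sum_{j\notin\mathcal C}\ \sum_{i=1}^n\ \sum_{u=1}^K\delta_i(W_j;Y_{[u]}\mid C)\ge\binom{n+1}2\ell_n\Big(\frac{M'}{N'}\Big).$$

For a nonempty set $J$ of users, put
$$c_J(U)=\frac1{|J|}\sum_{k\in J}H(Z_k\mid U),\qquad\psi^J_\lambda(U)=\lambda H(U)+c_J(U).$$

**Lemma 3.** Among the subspaces $U\supseteq C$, the function $\psi^J_\lambda$ has a smallest minimizer $U^J_\lambda(C)$. It is piecewise constant in $\lambda$ and contains $U^J_\lambda(0)$. Moreover,
$$\int_0^\infty H\big(U^J_\lambda(C)\mid C\big)\,d\lambda=c_J(C),\qquad\int_0^\infty\frac{c_J\big(U^J_\lambda(C)\big)}{\lambda^2}\,d\lambda=H(Z_J\mid C).$$

**Lemma 4.** Let $\lambda<\lambda'$. Suppose that
$$\psi^J_\lambda(U)\le\psi^J_\lambda(U+U')+\eta\quad\text{and}\quad\psi^J_{\lambda'}(U')\le\psi^J_{\lambda'}(U\cap U')+\eta'.$$
Then $(\lambda'-\lambda)H(U'\mid U)\le\eta+\eta'$.

### B. Minimal Keys

Let $\bar Z_k=Z_k\cap W$. By (1),
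$$\bar Z_k+W_{f_k}+X_{\mathbf f}\subseteq Z_k+X_{\mathbf f}.\tag{9}$$
By (2), the left side has entropy $H(X_{\mathbf f})+H(\bar Z_k)+H(W_{f_k}\mid Z_k)$. The right side has entropy at most $H(X_{\mathbf f})+H(\bar Z_k)+H(Z_k\mid W)$. Thus $H(Z_k\mid W)\ge H(W_j\mid Z_k)$ for every $j$ and every value of $\Theta$. With minimal keys this is an equality for every value of $\Theta$, so (9) is an equality too.

Fix $j\ge2$. Let $X$ be the signal when user $u$ requests $W_j$ and all others request $W_1$. Modulo $W_1+X$, the cache $Z_k$ equals $\bar Z_k$ for $k<u$, and $Z_u$ equals $\bar Z_u+W_j$. By (2), $W/W_1$ embeds in $E/(W_1+X)$. So Lemma 1(b) and (c) give
$$
\begin{aligned}
\rho_i(Z_{[u]}\mid W_1)-\rho_i(Z_{[u-1]}\mid W_1)
&\ge\rho_i(Z_{[u]}\mid W_1+X)-\rho_i(Z_{[u-1]}\mid W_1+X)\\
&=\delta_i(W_j;\bar Z_{[u]}\mid W_1)+\rho_i(\bar Z_{[u]}\mid W_1)-\rho_i(\bar Z_{[u-1]}\mid W_1).
\end{aligned}
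$$
In the same way, $\rho_i(\bar Z_{[K]}\mid W_1)=\rho_i(Z_{[K]}\mid W_1+X_{\mathbf 1})$. Summing over $u$ and applying Lemma 1(a),
$$\sum_{u=1}^K\delta_i(W_j;\bar Z_{[u]}\mid W_1)\le\rho_i(Z_{[K]}\mid W_1)-\rho_i(Z_{[K]}\mid W_1+X_{\mathbf 1})\le iR.$$

Also, $H(\bar Z_k\mid W_1)=H(Z_k\mid W_1+X_{\mathbf 1})\le M-1$ by (3). Sum the last display over $i\in[n]$ and average over $j\ge2$. Lemma 2 with $\mathcal C=\{1\}$ then gives $R\ge\ell_n(\mu)$ for every $n$. This proves part 1.

### C. Many Files

Fix the value of $V$ as well, so that $E=W$. Let $\mathbf f$ have distinct entries. Put $Z_k'=Z_k+W_{f_k}$ and
$$\Delta(u)=\rho_i(Z'_{[u]})-\rho_i(Z'_{[u]}\mid X_{\mathbf f}).$$
Then $\Delta(0)=0$, and $\Delta(K)\le iR$ by Lemma 1(a).

Since $Z'_u=Z_u$ modulo $X_{\mathbf f}$, Lemma 1(b) gives
$$\rho_i(Z'_{[u]}\mid X_{\mathbf f})-\rho_i(Z'_{[u-1]}\mid X_{\mathbf f})\le\rho_i(Z'_{[u-1]},Z_u)-\rho_i(Z'_{[u-1]}).$$
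Let $C_u=\sum_{k\ne u}W_{f_k}$, so that $Z_k'=Z_k$ modulo $C_u$ for $k<u$. Using Lemma 1(b) once more,
$$\Delta(u)-\Delta(u-1)\ge\delta_i\big(W_{f_u};(Z'_{[u-1]},Z_u)\big)\ge\delta_i(W_{f_u};Z_{[u]}\mid C_u).$$
Therefore $iR\ge\sum_u\delta_i(W_{f_u};Z_{[u]}\mid C_u)$.

Now choose $\mathbf f$ uniformly among the vectors with distinct entries. For each $u$, the set $\{f_k:k\ne u\}$ is a uniform $(K-1)$-subset $\mathcal C$ of $[N]$, and $f_u$ is uniform outside it. Take expectations, sum over $i\in[n]$, and apply Lemma 2 to each $\mathcal C$ with $N'=N-K+1$ and $M'=M$. This proves part 2.

### D. Many Users

*Step 1: Finding $N$ classes of users with a common near-minimizer.* Arrange $N^h$ users as the leaves of an $N$-ary tree of depth $h$, and identify each node with its set of leaves. Let
$$m(J)=\int_0^1\min_U\psi^J_\lambda(U)\,d\lambda\in[0,M].$$
The differences between the averages of $m$ at consecutive depths sum to at most $M$. So some node $J$, with children $J_1,\dots,J_N$, satisfies $m(J)-\frac1N\sum_jm(J_j)\le M/h$.

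Put $U_\lambda=U^J_\lambda(0)$ and
$$\eta(\lambda)=\sum_{j=1}^N\Big(\psi^{J_j}_\lambda(U_\lambda)-\min_U\psi^{J_j}_\lambda(U)\Big).$$
Each term is nonnegative, and $\psi^J_\lambda=\frac1N\sum_j\psi^{J_j}_\lambda$. For $\lambda\ge1$ the zero subspace minimizes all these functions, so $\eta(\lambda)=0$. Hence
$$\int_0^\infty\eta(\lambda)\,d\lambda\le NM/h.\tag{10}$$

*Step 2: Bounding the load.* Let $X$ be the signal for a demand in which the users of $J_j$ request $W_j$, for every $j$. Write
$$C_j=X+W_j,\quad U^j_\lambda=U^{J_j}_\lambda(0),\quad\widehat U^j_\lambda=U^{J_j}_\lambda(C_j),\quad y_j(\lambda)=I(W_j;U^j_\lambda\mid X)\in[0,1].$$
By (1), (2) and the inclusion $U^j_\lambda+C_j\subseteq\widehat U^j_\lambda$,
$$c_{J_j}(U^j_\lambda)\ge c_{J_j}(U^j_\lambda+X)=1-y_j(\lambda)+c_{J_j}(U^j_\lambda+C_j)\ge1-y_j(\lambda)+c_{J_j}(\widehat U^j_\lambda).$$
Apply the second identity of Lemma 3 with $C=0$ and with $C=C_j$. For every $a>0$,
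$$R+1\ge I(Z_{J_j};C_j)\ge\int_0^\infty\frac{1-y_j(\lambda)}{\lambda^2}\,d\lambda\ge\frac2a-\frac1{a^2}\int_0^\infty y_j(\lambda)\,d\lambda.\tag{11}$$
The last step replaces $\lambda^{-2}$ by $\min\{\lambda^{-2},a^{-2}\}$.

*Step 3: Using the memory constraint.* Let $\gamma=\sqrt{NM/h}$, $\lambda\ge2\gamma$ and $j\ge2$. Apply Lemma 4 to the pair $(U_{\lambda-\gamma},U^j_\lambda)$ for the class $J_j$, and to the pair $(\widehat U^1_{\lambda-2\gamma},U_{\lambda-\gamma})$ for the class $J_1$. Together these give
$$H\big(U^j_\lambda\mid\widehat U^1_{\lambda-2\gamma}\big)\le2\eta(\lambda-\gamma)/\gamma.$$
Consequently,
$$y_j(\lambda)\le I\big(W_j;\widehat U^1_{\lambda-2\gamma}\mid X\big)+2\eta(\lambda-\gamma)/\gamma.$$

The files are independent given $X$, so $\sum_{j\ge2}I(W_j;U\mid X)\le H(U\mid C_1)$ for every $U$. Sum over $j\ge2$ and integrate, using $y_j\le1$ on $[0,2\gamma]$. By (10), the first identity of Lemma 3, and (3),
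$$\sum_{j=2}^N\int_0^\infty y_j(\lambda)\,d\lambda\le c_{J_1}(C_1)+(N-1)\Big(2\gamma+\frac{2NM}{\gamma h}\Big)\le(N-1)(\mu+4\gamma).$$
So some $j$ has $\int y_j\le\mu+4\gamma$. Taking $a=\mu+4\gamma$ in (11) proves part 3. ∎

## IX. Numerical Results

The table covers $(N,K)=(10,30)$, in the regime excluded from the gap theorem of [5].

| $M$ | $1$ | $1.3$ | $1.6$ | $1.9$ |
|---|---|---|---|---|
| $R_{\rm MAN}(M)$ | 30 | 14.5 | 9.33 | 6.75 |
| Theorem 1 | 30 | 14.5 | 7 | 4.5 |
| Cut-set bound [5, Lemma 3] | 2.78 | 2.13 | 1.73 | 1.43 |

No bound that ignores security can exceed $N=10$ here.

## X. Conclusions

Key superposition is within a factor of 2 of optimal for all SP-LFR parameters, and exactly optimal for small and large caches. In particular, its large load when $K>N$ and $M$ is near 1 is forced by content security alone. The scheme is also optimal among linear schemes with minimal keys, and asymptotically optimal among all linear schemes. The exact tradeoff of general schemes at intermediate memory sizes remains open.

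## Appendix

Let $\phi_\lambda(\mathbf Y,U)=\lambda H(U)+\sum_kH(Y_k\mid U)$. With sums and intersections of tuples taken componentwise,
$$\phi_\lambda(\mathbf Y+\mathbf Y',U+U')+\phi_\lambda(\mathbf Y\cap\mathbf Y',U\cap U')\le\phi_\lambda(\mathbf Y,U)+\phi_\lambda(\mathbf Y',U').\tag{12}$$
This follows from the identity $H(U+U')+H(U\cap U')=H(U)+H(U')$ and the inclusion
$$(Y_k\cap Y_k')+(U\cap U')\subseteq(Y_k+U)\cap(Y_k'+U').$$
In particular, $\psi^J_\lambda$ is submodular in $U$.

### A. Proof of Lemma 1

(a) For the first bound take $U=C$. For the second take a minimizer for $C+D$.

(b) Let $\mathbf Y\subseteq\mathbf Y'$ and $C\subseteq C'$, and let a superscript $+$ denote adding $D$ to the last entry. Let $U$ attain $\rho_\lambda(\mathbf Y^+\mid C)$ and let $U'$ attain $\rho_\lambda(\mathbf Y'\mid C')$. We have
$$\mathbf Y^++\mathbf Y'=\mathbf Y'^+,\quad\mathbf Y^+\cap\mathbf Y'\supseteq\mathbf Y,\quad U+U'\supseteq C',\quad U\cap U'\supseteq C.$$
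Since $\phi_\lambda$ is nondecreasing in the tuple, (12) gives
$$\rho_\lambda(\mathbf Y'^+\mid C')+\rho_\lambda(\mathbf Y\mid C)\le\rho_\lambda(\mathbf Y^+\mid C)+\rho_\lambda(\mathbf Y'\mid C').$$

(c) Intersecting $U$ with $C+\sum_kY_k$ preserves each $U\cap Y_k$, and hence each $H(Y_k\mid U)$. It does not increase $H(U\mid C)$. ∎

### B. Proof of Lemma 2

Write $r_i(u)=\rho_i(Y_{[u]}\mid C)$, so that $r_0(u)=r_i(0)=0$. For $C\subseteq U\subseteq W$ we have $H(W\mid U)=N'-H(U\mid C)$. By Lemma 1(c), it follows that
$$\rho_i(Y_{[u-1]},W\mid C)=N'+r_{i-1}(u-1).$$
Add the files outside $\mathcal C$ to $Y_u$ one at a time. Lemma 1(b) gives
$$\sum_{j\notin\mathcal C}\delta_i(W_j;Y_{[u]}\mid C)\ge N'+r_{i-1}(u-1)-r_i(u).$$
Summing over $i\in[n]$ and $u\in[K]$, the right side telescopes along diagonals to
$$nKN'-\sum_{u=1}^Kr_n(u)-\sum_{i=1}^{n-1}r_i(K).$$
The choice $U=C$ shows $r_n(u)\le uM'$, and the choice $U=W$ shows $r_i(K)\le iN'$. So the total is at least $nKN'-\binom{K+1}2M'-\binom n2N'$. Dividing by $N'$ and using (4) completes the proof. ∎

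### C. Proof of Lemma 3

Let $C\subseteq C'$. Let $U$ and $U'$ minimize $\psi^J_\lambda$ over the subspaces containing $C$ and $C'$, respectively. Since $\psi^J_\lambda(U+U')\ge\psi^J_\lambda(U')$, submodularity shows that $U\cap U'$ is also a minimizer for $C$. Taking $C=C'$ gives a smallest minimizer, and taking $C=0$ gives the stated inclusion.

The function
$$g(\lambda)=\min_{U\supseteq C}\big[\lambda H(U\mid C)+c_J(U)\big]$$
is a minimum of finitely many affine functions, so the minimizer is piecewise constant. For small $\lambda$ we have $g(\lambda)=\lambda H(Z_J\mid C)$, and for large $\lambda$ we have $g(\lambda)=c_J(C)$. Outside finitely many points,
$$g'(\lambda)=H\big(U^J_\lambda(C)\mid C\big),\qquad\Big(\frac{g(\lambda)}\lambda\Big)'=-\frac{c_J\big(U^J_\lambda(C)\big)}{\lambda^2}.$$
Integrating gives both identities. ∎

### D. Proof of Lemma 4

Add the two hypotheses and substitute $\psi^J_{\lambda'}=\psi^J_\lambda+(\lambda'-\lambda)H$. Submodularity of $\psi^J_\lambda$ then leaves
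$$(\lambda'-\lambda)\big(H(U')-H(U\cap U')\big)\le\eta+\eta'.$$
The difference in parentheses equals $H(U'\mid U)$. ∎
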